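\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\par\noindent\textit{Proof of the claim.} }{\hfill$\lozenge$\par\medskip}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dich}{\operatorname{dich}}
\newcommand{\mrg}{\operatorname{mrg}}
\newcommand{\cgS}{\mathcal{S}}
\newcommand{\cgH}{\mathcal{H}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Volume, Holes and the $2$-Dimension of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2$-dimension of a poset is the least $k$ for which the poset embeds in the lattice of subsets of a $k$-element set. In 2004, Habib, Nourine, Raynaud, and Thierry proved that the dichotomic algorithm approximates the $2$-dimension of rooted trees within a factor of~$4$, and conjectured a factor of~$2$. We show that the $2$-dimension of rooted trees can indeed be approximated within a factor of~$2$ in polynomial time. We also show that the dichotomic algorithm does not achieve this: its worst-case ratio is at least $\log_2 5>2.32$ and at most $6/\log_2 5<2.59$.
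\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. An \emph{inclusion representation} of a poset $P$ assigns a set $S_x$ to each $x\in P$ so that $S_x\subseteq S_y$ exactly when $x\le y$ in $P$. The union of these sets is the \emph{ground set} of the representation. The smallest possible size of a ground set is the \emph{$2$-dimension} of $P$, written $\dim_2(P)$. This parameter goes back to Nov\'ak~\cite{Novak} and Trotter~\cite{Trotter}. Inclusion representations are also known as bit-vector encodings, and under that name they are used to store type hierarchies~\cite{Caseau,KVH}.

A \emph{tree} is a poset that has a least element, its \emph{root}, and in which the elements below any given element form a chain. A tree is \emph{trivial} if it has one element. Deleting the root of a non-trivial tree $T$ leaves a disjoint sum of trees, which we call the \emph{branches} of~$T$.

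For general posets, the $2$-dimension is hard to compute and hard to approximate; see Habib, Nourine, Raynaud, and Thierry~\cite{HNRT}. For trees, the same authors proved that the \emph{dichotomic algorithm} of Raynaud and Thierry~\cite{RT} has approximation ratio at most~$4$, and they conjectured that $4$ can be replaced by~$2$. The conjecture was later studied in the thesis of Ghazi~\cite{Ghazi}. It raises two questions: whether ratio~$2$ can be attained in polynomial time, and whether the dichotomic algorithm attains it. We answer both. The first answer is positive.

\begin{theorem}\label{thm:approx}
There is a polynomial-time algorithm that, given a tree $T$, returns an inclusion representation of $T$ whose ground set has size at most $2\dim_2(T)$.
\end{theorem}

Our approach has features in common with the proof by Bastide, Hodor, La, and Trotter~\cite{BHLT} that the cube width of a poset is at most its size. They cut a representation at an element $y$ and treat the traces $S_x-S_y$ as a smaller instance. Their induction hypothesis controls the individual sets as well as the ground set, so that the smaller instance can be put back at no loss. We use such cuts for a lower bound, and a strengthened hypothesis of this kind for an upper bound. We do not need their theorems, and our proofs are self-contained.

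\subsection{Volume and holes}
Define the \emph{volume} of a tree $T$ by $\vol(T)=1$ when $T$ is trivial, and by
\[
  \vol(T)=\sum_{i=1}^{n}\vol(T_i)+\max_{1\le i\le n}\vol(T_i)
\]
when $T$ has branches $T_1,\dots,T_n$. Throughout, logarithms are to base~$2$ and $[k]=\{1,\dots,k\}$.

\begin{theorem}\label{thm:lower}
For every tree $T$, $\dim_2(T)\ge\log\vol(T)$.
\end{theorem}

For a non-negative integer $k$, a \emph{$k$-code} of a poset is an inclusion representation by subsets of $[k]$. A \emph{hole} of a $k$-code is a subset of $[k]$ that is contained in no set of the code. A $k$-code is \emph{good} if $k=0$ or the code has a hole of size at most~$3$. A small hole is useful because a further poset can later be stored above it. The next statement is the one we prove by induction. Together with Theorem~\ref{thm:lower}, it gives Theorem~\ref{thm:approx}.

\begin{theorem}\label{thm:upper}
Every tree $T$ has a good $k$-code for some $k\le2\log\vol(T)$, and such a code can be found in polynomial time.
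\end{theorem}

\subsection{The dichotomic algorithm}
Given a non-empty list $k_1,\dots,k_n$ of integers, repeatedly replace its two smallest entries $a\le b$ by the single entry $b+2$. Let $\mrg(k_1,\dots,k_n)$ be the entry that remains. The dichotomic algorithm returns a $\dich(T)$-code of a tree $T$, where $\dich(T)=0$ when $T$ is trivial, and
\[
  \dich(T)=
  \begin{cases}
    \dich(T_1)+1 & \text{if } n=1,\\
    \mrg(\dich(T_1),\dots,\dich(T_n)) & \text{if } n\ge2,
  \end{cases}
\]
when $T$ has branches $T_1,\dots,T_n$. We improve the known guarantee for this algorithm, and we show that the answer to the second question is negative.

\begin{theorem}\label{thm:dich}
The following statements hold.
\begin{enumerate}
  \item For every tree $T$, $\dich(T)\le\frac{6}{\log5}\dim_2(T)$.
  \item For every $\varepsilon>0$, there is a tree $T$ with $\dich(T)>(\log5-\varepsilon)\dim_2(T)$.
\end{enumerate}
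\end{theorem}

\subsection{Other related work}
Separating the branches of a tree by the members of an antichain of sets is a technique of Caseau, Habib, Nourine, and Raynaud~\cite{CHNR}. Filman~\cite{Filman} combined it with dichotomic merging, and Colomb, Raynaud, and Thierry~\cite{CRT} refined the combination. We use both techniques, and add holes to them. We are not aware of an earlier proof of a ratio below~$4$ for any algorithm.

The proof of Theorem~\ref{thm:lower} counts the sets in the convex hull of a representation. Convex hulls play a similar role in the work of Katona and Nagy~\cite{KN} and of Dove and Griggs~\cite{DG} on packing unrelated copies of a fixed poset in a Boolean lattice.

\subsection{Outline of the paper}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:combining}, we develop ways of assembling codes of disjoint sums, and we apply them in Section~\ref{sec:upper} to prove Theorem~\ref{thm:upper}. Theorem~\ref{thm:dich} is proved in Section~\ref{sec:dich}. Section~\ref{sec:conclusion} records what remains open.

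\subsection{Basic notation and conventions}
We write $P_1+\dots+P_n$ for the disjoint sum of posets, in which elements of different summands are incomparable. Summands may be empty unless we say otherwise. To \emph{tag} a representation with a set $A$ is to replace each of its sets $S$ by $S\cup A$. We relabel ground sets freely, so a representation by subsets of any $k$-element set counts as a $k$-code. When $\ell>k$, every $k$-code is also a good $\ell$-code, since $\{\ell\}$ is a hole. We call this operation \emph{padding}.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The \emph{hull} of a family $\cgS$ of sets consists of all subsets of members of $\cgS$.

\begin{lemma}\label{lem:hull}
If $\cgS=(S_x:x\in T)$ is an inclusion representation of a tree $T$, then the hull of $\cgS$ has at least $\vol(T)$ members.
\end{lemma}

\begin{proof}
We use induction on $|T|$. The hull contains $\emptyset$, which settles the trivial case. Suppose that $T$ has branches $T_1,\dots,T_n$ with roots $y_1,\dots,y_n$, where $T_1$ has the largest volume.

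For $i\in[n]$, every set $S_x$ with $x\in T_i$ contains $S_{y_i}$. Hence the traces $(S_x-S_{y_i}:x\in T_i)$ form an inclusion representation of $T_i$. Let $\cgH_i$ consist of the sets $X\cup S_{y_i}$, where $X$ ranges over the hull of these traces. Then $\cgH_i$ lies in the hull of $\cgS$, and $|\cgH_i|\ge\vol(T_i)$ by induction. A member of $\cgH_i$ contains $S_{y_i}$. It does not contain $S_{y_j}$ for any $j\neq i$, because it is a subset of some $S_x$ with $x\in T_i$, and $y_j\not\le x$ in $T$. Thus $\cgH_1,\dots,\cgH_n$ are pairwise disjoint.

Since $y_1$ is not the root of $T$, we can choose $a\in S_{y_1}$. Let
\[
  \cgH_0=\{X-\{a\}:X\in\cgH_1\}.
\]
This family lies in the hull of $\cgS$ and has the same size as $\cgH_1$. Its members contain none of $S_{y_1},\dots,S_{y_n}$, so it is disjoint from $\cgH_1,\dots,\cgH_n$. The hull of $\cgS$ therefore has at least $\vol(T_1)+\sum_{i=1}^n\vol(T_i)=\vol(T)$ members.
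\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The hull of a $k$-code of $T$ has at most $2^k$ members, so $\vol(T)\le2^k$ by Lemma~\ref{lem:hull}.
\end{proof}

An easy induction shows that $\vol(T)\ge|T|$, and that $\vol(T)\ge2^h$ whenever $T$ contains a chain of $h+1$ elements. Theorem~\ref{thm:lower} thus contains the two standard lower bounds on the $2$-dimension of a tree.

\section{Combining codes}\label{sec:combining}

\subsection{Merging two codes at a time}
The first lemma is the usual argument behind Kraft's inequality.

\begin{lemma}\label{lem:mrg}
Let $k_1,\dots,k_n$ be integers, where $n\ge1$, and let $r=\mrg(k_1,\dots,k_n)$.
\begin{enumerate}
  \item We have $2^{r/2}\ge\sum_{i=1}^n2^{k_i/2}$.
  \item If $\ell$ is an integer with $\sum_{i=1}^n2^{\lceil(k_i-\ell)/2\rceil}\le1$, then $r\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a step that replaces the two smallest entries $a\le b$ by $b+2$. The inequality $2^{(b+2)/2}\ge2^{a/2}+2^{b/2}$ gives~(1).

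For~(2), put $g(x)=2^{\lceil(x-\ell)/2\rceil}$, and suppose that the sum of $g$ over the list is at most~$1$ before the step. Omit the term $g(a)$. The remaining terms have sum less than~$1$. Each of them is an integer multiple of $g(b)$, and so is~$1$. Their sum is therefore at most $1-g(b)$. As $g(b+2)=2g(b)$, the sum after the step is again at most~$1$. In the end $g(r)\le1$, that is, $r\le\ell$.
\end{proof}

\begin{corollary}\label{cor:merge}
Let $P_1,\dots,P_n$ be non-empty posets, where $n\ge1$ and $P_i$ has a good $k_i$-code. If $\ell$ is an integer with $\sum_{i=1}^n2^{\lceil(k_i-\ell)/2\rceil}\le1$, then $P_1+\dots+P_n$ has a good $\ell$-code.
\end{corollary}

\begin{proof}
Given an $a$-code and a $b$-code with $a\le b$, tag the first with $\{b+1\}$ and the second with $\{b+2\}$. The result is a $(b+2)$-code of the disjoint sum, with hole $\{b+1,b+2\}$. Repeating this yields a good $\mrg(k_1,\dots,k_n)$-code of $P_1+\dots+P_n$. Now apply Lemma~\ref{lem:mrg}(2) and pad if necessary.
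\end{proof}

\subsection{Storing a poset above a hole}
The next lemma reverses the passage to traces. It adds a summand without enlarging the ground set.

\begin{lemma}\label{lem:hole}
Let $1\le p\le k$, and let $E$ be a set disjoint from $[k]$. Suppose that $P$ has an inclusion representation by subsets of $[k]\cup E$, each of which meets $E$ and does not contain $[p]$. If $Q$ has a $(k-p)$-code, then this representation extends to $P+Q$ so that the elements of $Q$ receive non-empty subsets of $[k]$.
\end{lemma}

\begin{proof}
Place the code of $Q$ on $[k]-[p]$ and tag it with $[p]$. A set of $P$ is not contained in a set of $Q$, since only the former meets $E$. A set of $Q$ is not contained in a set of $P$, since only the former contains $[p]$.
\end{proof}

For $K=2,\dots,7$, let $M(K)$ be $2$, $3$, $6$, $10$, $19$, $34$, respectively. For $K\ge8$, let $M(K)=2M(K-2)$. Note that
\begin{equation}\label{eq:M}
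  M(K)\ge2^{(K+2)/2}\qquad\text{for all }K\ge6.
\end{equation}
For each $K\ge2$, the $M(K)$-element antichain has a good $K$-code by non-empty sets. For $K\in\{2,3\}$ take all singletons, for $K\in\{4,5\}$ take all pairs, and for $K\in\{6,7\}$ take all triples but one. For $K\ge8$, apply Corollary~\ref{cor:merge} to two copies of the code for $K-2$.

Now fix a non-negative integer $k$. We say that a poset $P$ \emph{fits the pattern} $(j_1,\dots,j_n)$ if $P=P_1+\dots+P_n$, where each $P_i$ is empty or has a good $(k-j_i)$-code. In particular, $P_i$ is empty when $j_i>k$. By padding, $P$ still fits the pattern when any of its entries are decreased. We write $(0^M,3)$ for the pattern with $M$ zeros followed by a~$3$.

\begin{lemma}\label{lem:patterns}
Let $P$ be a non-empty poset and let $K\ge2$. In each of the following cases, $P$ has a good $(k+K)$-code by non-empty sets:
\begin{enumerate}[label=\textup{(\roman*)}]
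  \item $P$ fits $(0^{M(K)},3)$;
  \item $K=3$ and $P$ fits $(0,1,1,1,3)$;
  \item $K=3$ and $P$ fits $(0,0,1,4,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,P_2,\dots$ be the summands given by the pattern, and let $Q$ be the last one. Let $E$ be a $K$-element set disjoint from $[k]$. When $K=3$, write $E=\{a,b,c\}$. Relabel the good codes of the summands other than $Q$ so that each, unless it is a $0$-code, has a hole contained in $[3]$.

In case~(i), take a good code $A_1,\dots,A_{M(K)}$ of the antichain by non-empty subsets of $E$, and tag the code of $P_i$ with $A_i$. This represents $P-Q$, and the hole of the antichain's code remains a hole.

In case~(ii), tag the $k$-code of $P_1$ with $\{a\}$. Tag the $(k-1)$-codes of $P_2$, $P_3$, $P_4$ with $\{b,c\}$, $\{b,k\}$, $\{c,k\}$, respectively. These three tags form an antichain and avoid $[k-1]$, so they keep $P_2$, $P_3$, $P_4$ mutually incomparable. The sets of $P_1$ contain $a$ and avoid $\{b,c\}$, while all other sets avoid $a$ and meet $\{b,c\}$. Thus we have represented $P-Q$, and $\{a,b\}$ is a hole.

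In both cases, every set meets $E$. If $Q$ is non-empty, then $k\ge3$, so none of the codes used for $P-Q$ is a $0$-code. Their holes survive the tagging, and so no set contains $[3]$. We add $Q$ by Lemma~\ref{lem:hole} with $p=3$. The new sets avoid $E$, so the hole inside $E$ is preserved.

In case~(iii), if $k<4$, then $P_4$ and $Q$ are empty and case~(i) applies. Assume that $k\ge4$. Place the code of $P_3$ on $[k]-\{4\}$, with its hole inside $[3]$, and tag it with $\{4\}$. Place the code of $P_4$ on $[k]-[4]$ and tag it with $[3]$. As in Lemma~\ref{lem:hole}, this gives a $k$-code of $P_3+P_4$, and $[4]$ is a hole of it. The set $[4]$ is also a hole of the codes of $P_1$ and $P_2$. Tag these three $k$-codes with $\{a\}$, $\{b\}$, $\{c\}$, and add $Q$ by Lemma~\ref{lem:hole} with $p=4$. The resulting code has the hole $\{a,b\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

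\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use induction on $|T|$. A trivial tree has a $0$-code. Suppose that $T$ has branches $T_1,\dots,T_n$, and that each $T_i$ has a good $k_i$-code with $2^{k_i/2}\le\vol(T_i)$. Put $\rho=2^{-1/2}$ and
\[
  k=\max_{i\in[n]}k_i,\qquad
  s=\sum_{i=1}^n\rho^{\,k-k_i},\qquad
  K=\lfloor2\log(1+s)\rfloor.
\]
Since $s\ge1$, we have $K\ge2$. Moreover,
\[
  2^{(k+K)/2}\le2^{k/2}(1+s)=2^{k/2}+\sum_{i=1}^n2^{k_i/2}\le\vol(T),
\]
and
\begin{equation}\label{eq:s-upper}
  s<2^{(K+1)/2}-1.
\end{equation}
Let $P=T_1+\dots+T_n$. We will show that one of the cases of Lemma~\ref{lem:patterns} holds for $P$, $k$, and $K$. Assigning $\emptyset$ to the root then gives a good $(k+K)$-code of $T$, as required.

A \emph{bundle of level $j$} is a non-empty union of branches together with a good $(k-j)$-code of it. Its \emph{weight} is $\rho^j$. Initially, each $T_i$ is a bundle of level $k-k_i$. While two bundles have the same level $j\ge2$, use Corollary~\ref{cor:merge} to replace them by one bundle of level $j-2$. The total weight remains~$s$.

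When this process stops, call a bundle \emph{large} if its level is $0$ or $1$, and \emph{small} otherwise. The small bundles have pairwise distinct levels. Let $m$ be the number of large bundles, let $R$ be the union of the small bundles, and let $t$ be their total weight. Some bundle has level~$0$, so
\begin{equation}\label{eq:s-lower}
  s\ge1+(m-1)\rho+t.
\end{equation}

\begin{claim}\label{cl:small}
Let $j\ge0$. The union of a set of small bundles fits $(j)$ if any of the following holds:
\begin{enumerate}[label=(F\arabic*)]
  \item their total weight is at most $\rho^{j+1}$;
  \item their levels belong to $\{j+2,j+4,j+6,\dots\}$;
  \item their levels are at least $j+4$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
We may assume that the set is non-empty. Apply Corollary~\ref{cor:merge} with $\ell=k-j$. A bundle of level $i$ contributes $2^{\lceil(j-i)/2\rceil}\le\rho^{\,i-j-1}$ to the sum, which settles (F1). As the levels are distinct, the sum is at most $\frac12+\frac14+\cdots=1$ under (F2), and at most $2(\frac14+\frac18+\cdots)=1$ under (F3).
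\end{proofclaim}

\begin{claim}\label{cl:R}
The poset $R$ fits $(0,1)$. If $t\le\frac14$, then $R$ fits $(3)$. If $t\le\frac12+\rho$, or if one of the levels $2$ and $3$ does not occur, then $R$ fits $(0,3)$.
\end{claim}

\begin{proofclaim}
For the first assertion, split the small bundles by the parity of their levels and use (F2). The second is (F1), as $\rho^4=\frac14$.

For the third, suppose first that level $2$ does not occur. The bundles of level at least $4$ together fit $(0)$ by (F3), and at most one bundle, of level $3$, remains. If level $3$ does not occur, then by (F2) the even levels together fit $(0)$ and the odd levels together fit $(3)$. Finally, suppose that both levels occur and $t\le\frac12+\rho$. The bundles of level at least $4$ have total weight $t-\rho^2-\rho^3\le\rho^3$, so by (F1) their union fits $(2)$. By Corollary~\ref{cor:merge}, this union together with the bundle of level $2$ fits $(0)$. Again only the bundle of level $3$ remains.
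\end{proofclaim}

\begin{claim}\label{cl:generic}
If $K\neq3$, then $P$ fits $(0^{M(K)},3)$.
\end{claim}

\begin{proofclaim}
Write $M=M(K)$. We first note that
\[
  2^{(K+1)/2}-1\le\tfrac54+(M-1)\rho.
\]
For $K=2,4,5$, the left side is at most $1.83$, $4.66$, $7$, and the right side is at least $1.95$, $4.78$, $7.61$, respectively. For $K\ge6$, the right side exceeds $M\rho$, which is at least $2^{(K+1)/2}$ by~\eqref{eq:M}.

Combining this with~\eqref{eq:s-upper} and~\eqref{eq:s-lower}, we get $0\le t\le\frac14+(M-m)\rho$. In particular, $m\le M$. By Claim~\ref{cl:R}, the poset $R$ fits $(3)$ when $m=M$, fits $(0,3)$ when $m=M-1$, and fits $(0,0)$ when $m\le M-2$. Each of the $m$ large bundles fits $(0)$, and the claim follows.
\end{proofclaim}

\begin{claim}\label{cl:three}
If $K=3$, then $P$ fits $(0,0,0,3)$, $(0,1,1,1,3)$, or $(0,0,1,4,4)$.
\end{claim}

\begin{proofclaim}
Here $s<3$ by~\eqref{eq:s-upper}. As $1+3\rho>3$, inequality~\eqref{eq:s-lower} gives $m\le3$. If $m=1$, then $P$ fits $(0,0,0,3)$ by Claim~\ref{cl:R}.

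Suppose that $m=2$. By Claim~\ref{cl:R}, $P$ fits $(0,0,0,3)$ unless $t>\frac12+\rho$ and both levels $2$ and $3$ occur. In that event $2+t>3$, so the large bundles have levels $0$ and $1$. The bundles of level at least $4$ have total weight less than
\[
  3-1-\rho-\rho^2-\rho^3<0.44<\rho^2,
\]
so their union fits $(1)$ by (F1). Hence $P$ fits $(0,1,1,1,3)$.

Suppose that $m=3$. Since $s<3$, the levels of the large bundles are either $0,1,1$ or $0,0,1$.

If they are $0,1,1$, then $t<2-2\rho<0.59$, and it is enough to show that $R$ fits $(1,3)$. If level $2$ occurs, then the other small bundles have total weight less than $0.09$, and their union fits $(3)$ by (F1). If level $3$ occurs, then the others have total weight less than $0.24$, and their union fits $(1)$ by (F1). If neither occurs, then $R$ fits $(2,3)$ by (F2).

If they are $0,0,1$, then $t<1-\rho<0.3$, and it is enough to show that $R$ fits $(4,4)$. As $t<\rho^3$, every small bundle has level at least $4$. If one of them has level $4$ or $5$, then the others have total weight less than $0.3-\rho^5<\rho^5$, and their union fits $(4)$ by (F1). Otherwise, $R$ fits $(4,5)$ by (F2).
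\end{proofclaim}

By Claims~\ref{cl:generic} and~\ref{cl:three}, Lemma~\ref{lem:patterns} applies, and the induction is complete.

It remains to consider the running time. Induction gives $\vol(T)\le2^{|T|-1}$, so all codes above have ground sets of size $O(|T|)$. The weights and their sums have the form $(u+v\sqrt2)/2^k$, where $u$ and $v$ are integers with $O(|T|)$ bits. Hence $K$ can be computed, and all comparisons made, exactly and in polynomial time. Each element of $T$ then requires polynomially many merging, relabeling, and tagging operations, during which we keep track of one hole for each code.
\end{proof}

\section{The ratio of the dichotomic algorithm}\label{sec:dich}

The first statement of Theorem~\ref{thm:dich} follows from Theorem~\ref{thm:lower} and the next lemma.

\begin{lemma}\label{lem:dich-upper}
Let $\mu=3/\log5$. For every tree $T$, $\lceil\dich(T)/2\rceil\le\mu\log\vol(T)$.
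\end{lemma}

\begin{proof}
We use induction on $|T|$. Both sides vanish for a trivial tree. Let $T$ have branches $T_1,\dots,T_n$, and put
\[
  f_i=\lceil\dich(T_i)/2\rceil,\quad f=\max_{i\in[n]}f_i,\quad
  s=\sum_{i=1}^n2^{f_i-f},\quad j=\max\{1,\lceil\log s\rceil\}.
\]
Then $2^{j-1}\le s\le2^j$. We have $\dich(T)\le2(f+j)$, directly when $n=1$ and by Lemma~\ref{lem:mrg}(2) when $n\ge2$. Since $\mu>1$ and $f_i\le f$, the induction hypothesis gives
\[
  \vol(T)\ge2^{f/\mu}\Bigl(1+\sum_{i=1}^n2^{(f_i-f)/\mu}\Bigr)\ge2^{f/\mu}(1+s)\ge2^{f/\mu}(1+2^{j-1}).
\]
So it suffices to check that $j\le\mu\log(1+2^{j-1})$, or equivalently, that $5^j\le(1+2^{j-1})^3$. For $j=1,2,3,4$, this reads $5\le8$, $25\le27$, $125\le125$, and $625\le729$. For $j\ge5$, it follows from $5^j\le8^{j-1}$.
\end{proof}

We turn to the construction for the second statement. Let $B_0$ be the trivial tree. For $h\ge1$, let $B_h$ have three branches: two copies of $B_{h-1}$ and one trivial tree. Equivalently, $B_h$ consists of the binary words of length at most $h$ under the prefix order, together with an extra maximal element $w^*$ covering each word $w$ of length less than $h$. For $h\ge2$ and $i\ge1$, let $T(h,i)$ be the tree with $\binom{h+i}{i}$ branches, each a copy of $B_h$.

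\begin{lemma}\label{lem:example}
Let $h\ge2$ and $i\ge1$, and let $z$ be an integer with $\binom{z}{\lfloor z/2\rfloor}\ge h$. Then
\[
  \dich(T(h,i))\ge4h+2\log\binom{h+i}{i}
  \qquad\text{and}\qquad
  \dim_2(T(h,i))\le2(h+i)+z.
\]
\end{lemma}

\begin{proof}
For $a\ge0$, we have $\mrg(0,a,a)=\mrg(a,a+2)=a+4$. Hence $\dich(B_h)=4h$, and the first inequality follows from Lemma~\ref{lem:mrg}(1).

For the second, take the ground set to be the disjoint union of $[h+i]\times\{0,1\}$ and a $z$-element set $Z$. Choose pairwise incomparable subsets $A_0,\dots,A_{h-1}$ of $Z$. They are non-empty, since $h\ge2$. Index the branches by the $i$-element subsets of $[h+i]$, and assign $\emptyset$ to the root. For a branch $I$, let $p_1<\dots<p_h$ be the elements of $[h+i]-I$. For a word $w=w_1\dots w_r$ in this branch, put
\[
  S_{I,w}=(I\times\{0,1\})\cup\{(p_1,w_1),\dots,(p_r,w_r)\},
\]
and when $r<h$, put $S_{I,w^*}=S_{I,w}\cup A_r$. All of these sets are non-empty.

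The set $S_{I,w}$ contains both $(p,0)$ and $(p,1)$ exactly when $p\in I$. Therefore, $S_{I,w}\subseteq S_{J,v}$ if and only if $I=J$ and $w$ is a prefix of $v$. The same condition characterizes $S_{I,w}\subseteq S_{J,v^*}$. A set $S_{I,w^*}$ meets $Z$, so it is not contained in any $S_{J,v}$. Finally, $S_{I,w^*}\subseteq S_{J,v^*}$ forces $I=J$ and makes $w$ a prefix of $v$ of the same length as $v$, so $w=v$. Thus we have an inclusion representation of $T(h,i)$.
\end{proof}

For a concrete counterexample to the ratio~$2$, take $h=35$, $i=3$, and $z=7$. As $\binom{38}{3}=8436>2^{13}$, the tree $T=T(35,3)$ satisfies $\dich(T)>166$ and $\dim_2(T)\le83$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Only the second statement remains. Take $h=4i$ and $z=O(\log i)$ in Lemma~\ref{lem:example}. The largest of the $5i+1$ terms in the binomial expansion of $(1+4)^{5i}$ is $\binom{5i}{i}4^{4i}$. It follows that
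\[
  \dich(T(4i,i))\ge2\log\left(\binom{5i}{i}4^{4i}\right)\ge10i\log5-2\log(5i+1),
\]
whereas $\dim_2(T(4i,i))\le10i+O(\log i)$. For large $i$, the ratio of these two quantities exceeds $\log5-\varepsilon$.
\end{proof}

\section{Revisiting the complexity of the problem}\label{sec:conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} show that every tree $T$ satisfies
\[
  \log\vol(T)\le\dim_2(T)\le2\log\vol(T).
\]
Chains attain the lower bound. In the upper bound, the constant~$2$ cannot be replaced by anything less than $4/\log5>1.72$: the tree with four trivial branches has volume~$5$, and its $2$-dimension is~$4$ by Sperner's theorem.

The worst-case ratio of the dichotomic algorithm lies between $\log5$ and $6/\log5$, and we do not know its value. Our results also leave open the question from~\cite{HNRT} of whether the $2$-dimension of a tree can be computed exactly in polynomial time. The trees $T(h,i)$ illustrate one difficulty. In the representation of Lemma~\ref{lem:example}, the elements of the ground set that distinguish the branches are reused at every depth inside them, so the choices made at the root and deep in the tree depend on each other.

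\begin{thebibliography}{99}

\bibitem{BHLT}
P.~Bastide, J.~Hodor, H.~La, and W.~T. Trotter.
Cube height, cube width and related extremal problems for posets.
arXiv:2510.00928, 2025.

\bibitem{Caseau}
Y.~Caseau.
Efficient handling of multiple inheritance hierarchies.
In \emph{Proceedings of OOPSLA '93}. ACM, 1993.

\bibitem{CHNR}
Y.~Caseau, M.~Habib, L.~Nourine, and O.~Raynaud.
Encoding of multiple inheritance hierarchies and partial orders.
\emph{Computational Intelligence}, 15:50--62, 1999.

\bibitem{CRT}
P.~Colomb, O.~Raynaud, and E.~Thierry.
Generalized polychotomic encoding: a very short bit-vector encoding of tree hierarchies.
In \emph{Proceedings of MCO 2008}. Springer, 2008.

\bibitem{DG}
A.~P. Dove and J.~R. Griggs.
Packing posets in the Boolean lattice.
\emph{Order}, 32:429--438, 2015.

\bibitem{Filman}
R.~E. Filman.
Polychotomic encoding: a better quasi-optimal bit-vector encoding of tree hierarchies.
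In \emph{Proceedings of ECOOP 2002}. Springer, 2002.

\bibitem{Ghazi}
K.~Ghazi.
\emph{Heuristiques et conjectures \`a propos de la 2-dimension des ordres partiels}.
PhD thesis, Universit\'e Clermont Auvergne, 2017.

\bibitem{HNRT}
M.~Habib, L.~Nourine, O.~Raynaud, and E.~Thierry.
Computational aspects of the 2-dimension of partially ordered sets.
\emph{Theoretical Computer Science}, 312:401--431, 2004.

\bibitem{KN}
G.~O.~H. Katona and D.~T. Nagy.
Incomparable copies of a poset in the Boolean lattice.
\emph{Order}, 32:419--427, 2015.

\bibitem{KVH}
A.~Krall, J.~Vitek, and R.~N. Horspool.
Near optimal hierarchical encoding of types.
In \emph{Proceedings of ECOOP '97}. Springer, 1997.

\bibitem{Novak}
V.~Nov\'ak.
On the pseudodimension of ordered sets.
\emph{Czechoslovak Mathematical Journal}, 13:587--598, 1963.

\bibitem{RT}
O.~Raynaud and E.~Thierry.
A quasi optimal bit-vector encoding of tree hierarchies. Application to efficient type inclusion tests.
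In \emph{Proceedings of ECOOP 2001}. Springer, 2001.

\bibitem{Trotter}
W.~T. Trotter.
Embedding finite posets in cubes.
\emph{Discrete Mathematics}, 12:165--172, 1975.

\end{thebibliography}

\end{document}
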